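\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bQ{\mathbf{Q}}
\def\bT{\mathbf{T}}
\def\bA{\mathbf{A}}

\begin{document}

\title{A Short Proof of the Wavelet-Plancherel Theorem\\
with Application to Phase Space Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wavelet-Plancherel theorem of Levie and Sochen extends a continuous wavelet
transform to an isometric isomorphism from a tensor product of windows and signals
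onto a space of functions on the underlying group. The isometry comes from the
classical orthogonality relation, and the difficulty lies in identifying the range.
We identify the range by composing finitely many measure preserving changes of
variable, one for each factor of the group. This step involves only bounded
operators. It replaces both an induction on self-adjoint closures and an appeal to
the Plancherel theory of group extensions. It applies to every simply dilated
semi-direct product wavelet transform, without the self-adjointness hypothesis of
the original result. The invariance of the range under phase space filters and the
pull-back formulas for observables follow directly.
\end{abstract}

\textbf{keywords.} Continuous wavelet, Plancherel theorem, square integrable
representation, semi-direct product, phase space filter

\section{Introduction}

A square integrable representation $\pi$ of a locally compact group $G$ on a Hilbert
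space of signals $\cS$ gives one continuous wavelet transform for each window
$f\in\cS$, namely
\begin{equation}
V_f:\cS\rightarrow L^2(G),\qquad V_f[s](g)=\ip{s}{\pi(g)f}.
\label{eq:Vf}
\end{equation}
The short time Fourier transform (STFT), the 1D wavelet transform and the shearlet
transform all arise in this way. The range of a single $V_f$ consists of continuous
functions, and is usually not preserved by multiplication operators. To remedy this,
Levie and Sochen \cite{LS} let the window vary. They complete the windows to a
Hilbert space $\cW$, and define the \emph{wavelet-Plancherel transform} by
\[
V:\cW\otimes\cS\rightarrow L^2(G),\qquad V(f\otimes s)=V_f[s].
\]

Their wavelet-Plancherel theorem says that $V$ is an isometric isomorphism onto the
coefficient space. It is established in three parts. First, $V$ is an isometry for
every square integrable representation \cite[Subsection 5.4]{LS}. Second, for a
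simply dilated semi-direct product wavelet transform (SPWT), the range consists of
all functions in $L^2(G)$ that transform under the center of $G$ as the $V_f[s]$ do.
This is shown under the hypothesis that certain symmetric operators have prescribed
self-adjoint closures \cite[Subsections 6.3 and 6.4]{LS}. Third, for a
diffeomorphism geometric wavelet transform (DGWT), the range is all of $L^2(G)$
\cite[Subsection 6.6]{LS}.

The first part restates the orthogonality relation of Duflo and Moore \cite{DM} and
Grossmann, Morlet and Paul \cite{GMP}. The other two have separate proofs in
\cite[Appendix B]{LS}. For SPWTs, the coordinate functions of $G$ are pulled back,
one after the other, to generally unbounded operators on finite sums of simple
tensors. Their closures are identified, the range is shown to be invariant under the
von Neumann algebra that they generate, and a localization argument concludes. For
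DGWTs, the proof rests on the theorem of Kleppner and Lipsman \cite{KL} and on the
Plancherel theorem for nonunimodular groups.

The span of the ranges of all the $V_f$ is also studied in \cite{Fuhr,GT,Berge}. A
short route to surjectivity is known for semi-direct products with suitable dual
orbits of full measure. For these, Bieliavsky, Gayral, Neshveyev and Tuset
\cite[Subsection 1.2]{BGNT} use crossed products to show that the group von Neumann
algebra is a type I factor. When the orbit is free one can also compute directly
with the Fourier transform, as in \cite[Subsection 2.2]{LS}. These arguments start
from a description of the dual orbits, which is not part of the definition of an
SPWT, and their hypotheses force the center to be trivial.

Our approach is to work with $\cS$-valued functions on $G$. For suitable bounded
operators $B$, the function $g\mapsto B\pi(g)^*s$ is obtained from a product
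function by a sequence of changes of variable. Such functions therefore span a dense
subspace. Their scalar components are wavelet transforms, so these span a dense
subspace too. The change of variable that we use is an old one. It is the asymmetric
coordinate transform in the factorization of the STFT \cite[Chapter 3]{Groch}, and
also the Kac--Takesaki operator, a special case of the unitary in Fell's absorption
principle \cite{Fell}. What we add is the observation that the axioms of an SPWT
allow it to be iterated through all the factors of $G$, provided that group elements
are written in the order opposite to that of \cite{LS}.

\subsection{Main contribution}

\begin{itemize}
\item
We prove all three parts of the wavelet-Plancherel theorem (Theorem \ref{thm:WP}).
Both statements on the range come from the single identity (\ref{eq:key}).
\item
We remove the hypothesis on self-adjoint closures from the description of the range,
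and from its invariance under phase space filters (Corollary \ref{cor:filters}).
\item
We deduce the pull-back formulas from the theorem (Proposition \ref{prop:pull}),
whereas in \cite{LS} they are a step in its proof.
\end{itemize}
Only the textbook facts listed in Section \ref{sec:prelim} are assumed. In
particular, we include a proof of the orthogonality relation, for which we claim no
novelty.

\subsection{Outline}

Section \ref{sec:1D} presents the argument for the 1D wavelet transform, where every
operator can be written down. Sections \ref{sec:prelim} and \ref{sec:CWT} contain
the conventions and definitions. The theorem is proved in Section \ref{sec:WP} and
applied to filters in Section \ref{sec:filters}. The orthogonality relation and the
pull-back formulas are verified in Appendix \ref{app}.

\section{The one-dimensional case}
\label{sec:1D}

This section is an illustration, and the general proof does not depend on it. Let
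$\cS=L^2(\RR)$, and for $b\in\RR$ and $a\in\RR^*=\RR\setminus\{0\}$ put
\[
[L_bs](t)=s(t-b),\qquad [D_as](t)=|a|^{-1/2}s(t/a).
\]
We write the elements of the affine group $G$ as $D_aL_b$, with the dilation on the
left. In these coordinates the left Haar measure is the product $db\,da/|a|$ of the
Haar measures of $\RR$ and $\RR^*$.

Consider two substitutions on $L^2(G;\cS)$. The first acts on $b$ and the time
variable $t$ of the signal, and the second on $a$ and its frequency variable
$\omega$:
\[
[U_1F](b,a;t)=F(t,a;t+b),\qquad
\widehat{[U_2F]}(b,a;\omega)=|a|^{-1/2}\hat F(b,1/\omega;\omega/a).
\]
Both are unitary. For $\phi\in C_c(\RR)$ and $\psi\in C_c(\RR^*)$, let $B_1$ be
multiplication by $\phi(t)$, and let $B_2$ be the Fourier multiplier with symbol
$\psi(1/\omega)$. Then $U_1U_2$ maps the function $\phi(b)\psi(a)s$ to
\[
B_1L_b^*B_2D_a^*s=B_1B_2(D_aL_b)^*s,
\]
where we used that Fourier multipliers commute with translations. These functions
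thus span a dense subspace of $L^2(G;\cS)$. Their inner products with a fixed unit
vector $u\in\cS$ are the wavelet transforms $V_f[s]$ with $f=B_2^*B_1^*u$. Hence
wavelet transforms span a dense subspace of $L^2(G)$, and the isometry $V$ is onto.

\begin{remark}
Negative dilations are needed here. The introductory model of \cite[Section 2]{LS}
has only positive dilations and signals of positive frequency. There, every $V_f[s]$
has only positive frequencies in the time variable, so the range of $V$ is a proper
subspace. Surjectivity is a statement about the full affine group of
\cite[Subsection 4.2]{LS}.
\end{remark}

\section{Preliminaries}
\label{sec:prelim}

Inner products are linear in the first argument. A subset of a Hilbert space is
\emph{total} if its linear span is dense. A bounded surjective operator maps total
sets to total sets. Groups carry left Haar measures, representations are unitary and
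strongly continuous, and $[\lambda(h)F](g)=F(h^{-1}g)$ is the left regular
representation.

We use the elementary properties of Haar measure, the spectral theorem, and the
following two facts.
\begin{itemize}
\item
\emph{Schur's lemma.} A bounded operator commuting with an irreducible
representation is a scalar.
\item
\emph{The modulus of an operator.} If $C$ is closed and densely defined, then
$|C|=(C^*C)^{1/2}$ is positive and self-adjoint, $\cD(|C|)=\cD(C)$, and
$\ip{|C|f}{|C|f'}=\ip{Cf}{Cf'}$ on this domain.
\end{itemize}
The second fact serves only to express the inner product of windows through the
Duflo--Moore operator, as is done in \cite{LS}.

\section{Continuous wavelet transforms}
\label{sec:CWT}

\subsection{Square integrable representations}

Let $\pi$ be an irreducible representation of a locally compact group $G$ on a
separable Hilbert space $\cS$. For any $f,s\in\cS$, the formula in (\ref{eq:Vf})
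defines a bounded continuous function $V_f[s]$. We call $f$ a \emph{window} if
$V_f[f]\in L^2(G)$, and call $\pi$ \emph{square integrable} if it has a nonzero
window.

\begin{proposition}[Orthogonality relation \cite{DM,GMP}]
\label{prop:orth}
Let $\pi$ be square integrable. The windows form the domain of an injective positive
self-adjoint operator $K$ in $\cS$. For all windows $f_1,f_2$ and all
$s_1,s_2\in\cS$, the functions $V_{f_i}[s_i]$ belong to $L^2(G)$, and
\begin{equation}
\ip{V_{f_1}[s_1]}{V_{f_2}[s_2]}=\ip{s_1}{s_2}\ip{Kf_2}{Kf_1}.
\label{eq:orth}
\end{equation}
\end{proposition}

A proof is given in Appendix \ref{app:orth}.

\subsection{Semi-direct product wavelet transforms}

The following class is due to Levie and Sochen \cite{LS0}, \cite[Subsection
4.3]{LS}. A \emph{physical quantity} is one of the groups $\RR$, $\ZZ$, $e^{i\RR}$
and $e^{2\pi i\ZZ/N}$. We write the group law as $\bullet$ or by juxtaposition, also
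when it is addition.

\begin{definition}
\label{def:SPWT}
A square integrable representation $\pi$ of $G$ defines a \emph{simply dilated SPWT}
if the following conditions hold.
\begin{enumerate}
\item
As a topological group,
\[
G=(Z\times N_1)\rtimes H_1,\qquad H_m=N_{m+1}\rtimes H_{m+1}\quad(1\le m<M),
\qquad H_M=\{e\},
\]
where $Z$ is the center of $G$, and each of $Z,N_1,\ldots,N_M$ is a finite power of
a physical quantity. For $g=zg_1\cdots g_M$ with $z\in Z$ and $g_m\in N_m$, we put
$h_m=g_{m+1}\cdots g_M$. The automorphism of $N_m$ given by conjugation with $h_m$
(modulo $Z$ if $m=1$) is denoted by $\bA_m(h_m)$.
\item
For each $m=1,\ldots,M$ there are a manifold $Y_m$ with a Radon measure and a
unitary operator $\Psi_m:\cS\rightarrow L^2(Y_m\times N_m)$ such that
\begin{equation}
[\Psi_m\pi(x)s](y,q)=[\Psi_ms](y,x^{-1}q),\qquad x\in N_m.
\label{eq:transl}
\end{equation}
\item
Let $\bQ_m=(Q_m^k)_k$, where $\Psi_mQ_m^k\Psi_m^*$ is multiplication by the $k$th
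coordinate of $q\in N_m$. Then, in the sense of functional calculus,
\begin{equation}
\pi(g)^*\bQ_m\pi(g)=g_m\bullet\bA_m(h_m)\bQ_m,\qquad g\in G.
\label{eq:ccr}
\end{equation}
\item
If $N_m$ is compact, then $\bA_m(h_m)$ is the identity for all $h_m$.
\end{enumerate}
\end{definition}

For a bounded Borel function $\phi$ on $N_m$, the operator $\phi(\bQ_m)$ is thus
multiplication by $\phi(q)$, transported to $\cS$ by $\Psi_m$. The \emph{geometric
wavelet transforms} of \cite[Subsection 4.4]{LS}, which include the DGWTs, are by
definition simply dilated SPWTs of groups $\RR^N\rtimes H_1$, with $N_1=\RR^N$ and
$Z=\{e\}$. We need nothing else about them.

\subsection{Reversed coordinates}

Let $X=N_1\times\cdots\times N_M$, with the product $dx$ of the Haar measures. For
$x=(x_1,\ldots,x_M)\in X$ put
\[
\gamma(x)=x_Mx_{M-1}\cdots x_1\in G.
\]

\begin{lemma}
\label{lem:coord}
Every simply dilated SPWT has the following properties.
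\begin{enumerate}
\item
The map $(x,z)\mapsto\gamma(x)z$ is a homeomorphism $X\times Z\rightarrow G$ that
carries $dx\,dz$ to a left Haar measure.
\item
The center $Z$ is compact, and $\pi(z)=\chi(z)I$ for a character $\chi$ of $Z$.
\item
If $l<m$ and $x_l\in N_l$, then $\pi(x_l)$ commutes with $\phi(\bQ_m)$ for every
bounded Borel function $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a semi-direct product $N\rtimes H$, the map $(h,n)\mapsto hn$ is a homeomorphism,
and $(h'n')(hn)=(h'h)\big((h^{-1}n'h)n\big)$. Integrating first in $n$ and then in
$h$ shows that $dh\,dn$ is left invariant. Applying this to each of the nested
products gives part 1.

The character $\chi$ exists by Schur's lemma. If $f$ is a nonzero window, then
$|V_f[f](\gamma(x)z)|^2$ is independent of $z$ and has a finite positive integral.
So $Z$ has finite Haar measure, and is compact.

Finally, the element $g=x_l$ has $g_m=h_m=e$. By (\ref{eq:ccr}), $\pi(x_l)$ commutes
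with $\bQ_m$, and hence with its bounded Borel functions.
\end{proof}

We scale the Haar measures of the factors so that $Z$ has mass one and $dx\,dz$ is
the given measure on $G$. Let
\[
L^2_\chi(G)=\big\{F\in L^2(G)\ \big|\ F(gz)=\overline{\chi(z)}F(g)
\text{ for } g\in G,\ z\in Z\big\}.
\]
Equivalently, $F(zg_1\cdots g_M)=\overline{\chi(z)}F_0(g_1,\ldots,g_M)$ with
$F_0\in L^2(G/Z)$, which is the description used in \cite{LS}. By Lemma
\ref{lem:coord}, $F\mapsto F\circ\gamma$ is an isometry of $L^2_\chi(G)$ onto
$L^2(X)$. In particular, $L^2_\chi(G)$ is closed. It contains $V_f[s]$ for every
window $f$ and signal $s$.

\section{The wavelet-Plancherel theorem}
\label{sec:WP}

\subsection{The window-signal space and the statement}

The \emph{window space} $\cW$ is the completion of $\cD(K)$ under
$\ip{f_1}{f_2}_\cW=\ip{Kf_1}{Kf_2}$. The \emph{window-signal space} $\cW\otimes\cS$
is the Hilbert space tensor product, taken conjugate linear in the window, so that
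\begin{equation}
\ip{f_1\otimes s_1}{f_2\otimes s_2}=\ip{f_2}{f_1}_\cW\ip{s_1}{s_2}.
\label{eq:tensor}
\end{equation}

\begin{theorem}[Wavelet-Plancherel theorem]
\label{thm:WP}
Let $\pi$ be a square integrable representation of a locally compact group $G$.
\begin{enumerate}
\item
The map $f\otimes s\mapsto V_f[s]$, defined for windows $f$ and signals $s$, extends
uniquely to an isometric isomorphism $V$ from $\cW\otimes\cS$ onto a closed subspace
of $L^2(G)$.
\item
For every simply dilated SPWT, $V(\cW\otimes\cS)=L^2_\chi(G)$.
\item
For every geometric wavelet transform, and so for every DGWT,
$V(\cW\otimes\cS)=L^2(G)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}

\begin{proof}
The tensors $f\otimes s$ with $f\in\cD(K)$ are total in $\cW\otimes\cS$. By
(\ref{eq:orth}) and (\ref{eq:tensor}), the map in part 1 preserves their inner
products, which proves part 1. Part 3 is a case of part 2 with $Z=\{e\}$. For part
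2, the range of $V$ is a closed subspace of $L^2_\chi(G)$, so it suffices to show
that the functions $V_f[s]\circ\gamma$, with $f$ a window, are total in $L^2(X)$.

\medskip\noindent
\emph{One factor.}
Identify $L^2(N_m;\cS)$ with $L^2(N_m\times Y_m\times N_m)$ by means of $\Psi_m$,
and define
\[
[U_mF](x_m,y,q)=F(q,y,x_mq).
\]
The bijection $(x_m,q)\mapsto(q,x_mq)$ preserves the Haar measure of the abelian
group $N_m\times N_m$, so $U_m$ is unitary. For $\phi\in C_c(N_m)$ and $s\in\cS$, it
maps $\phi(x_m)[\Psi_ms](y,q)$ to $\phi(q)[\Psi_ms](y,x_mq)$. By (\ref{eq:transl}),
in terms of $\cS$-valued functions of $x_m$ this reads
\begin{equation}
U_m:\quad\phi(x_m)\,s\ \longmapsto\ \phi(\bQ_m)\pi(x_m)^*s.
\label{eq:one}
\end{equation}

\medskip\noindent
\emph{All factors.}
Let $U_m$ act on $L^2(X;\cS)$, with the variables $x_l$, $l\ne m$, as parameters.
Then $U=U_1U_2\cdots U_M$ is unitary. The product functions
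\begin{equation}
F(x)=\phi_1(x_1)\cdots\phi_M(x_M)\,s,\qquad \phi_m\in C_c(N_m),\quad s\in\cS,
\label{eq:product}
\end{equation}
are total in $L^2(X;\cS)$. Given such an $F$, put
$B=\phi_1(\bQ_1)\cdots\phi_M(\bQ_M)$. Applying (\ref{eq:one}) for $m=M,\ldots,1$ in
turn, we get
\begin{equation}
\begin{split}
[UF](x)&=\phi_1(\bQ_1)\pi(x_1)^*\ \phi_2(\bQ_2)\pi(x_2)^*\cdots
\phi_M(\bQ_M)\pi(x_M)^*s\\
&=B\,\pi(x_1)^*\cdots\pi(x_M)^*s\ =\ B\,\pi(\gamma(x))^*s.
\end{split}
\label{eq:key}
\end{equation}
In the second equality each $\pi(x_l)^*$ is moved to the right past the operators
$\phi_m(\bQ_m)$ with $m>l$, which part 3 of Lemma \ref{lem:coord} permits.

\medskip\noindent
\emph{Scalar components.}
Fix a unit vector $u\in\cS$. The operator $F\mapsto\ip{[UF](\cdot)}{u}$ from
$L^2(X;\cS)$ to $L^2(X)$ is bounded. It is onto, since any $F_0\in L^2(X)$ is the
image of $U^*(F_0u)$. Hence the images of the functions (\ref{eq:product}) are total
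in $L^2(X)$. By (\ref{eq:key}), these images are
\[
\ip{B\pi(\gamma(x))^*s}{u}=\ip{s}{\pi(\gamma(x))B^*u}=V_{B^*u}[s](\gamma(x)).
\]
They belong to $L^2(X)$ for every $s$, in particular for $s=B^*u$. Since $Z$ is
compact, each $B^*u$ is therefore a window, and the proof is complete.
\end{proof}

\section{Phase space filtering}
\label{sec:filters}

Consider a simply dilated SPWT. A \emph{phase space filter} is an operator of
multiplication by a function in $L^\infty(G/Z)$. The \emph{phase space observable}
$\breve N_m^k$ is multiplication by the $k$th coordinate $g_m^k$ of $g_m$, on its
maximal domain in $L^2(G)$. Its \emph{pull-back} is $T_m^k=V^*\breve N_m^kV$, and we
write $\bT_m=(T_m^k)_k$.

\begin{corollary}
\label{cor:filters}
The range of $V$ is invariant under all phase space filters. The operators $T_m^k$
are self-adjoint or unitary, and their spectral projections commute. If $\breve R$
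is multiplication by a Borel function $R(g_1,\ldots,g_M)$, then
\begin{equation}
\breve R\,V=V\,R(\bT_1,\ldots,\bT_M),
\label{eq:calculus}
\end{equation}
with equality of domains.
\end{corollary}

\begin{proof}
Multiplication by a function on $G/Z$ preserves the relation
$F(gz)=\overline{\chi(z)}F(g)$, so the invariance follows from Theorem \ref{thm:WP}.
By the same theorem, $F\mapsto(VF)\circ\gamma$ is a unitary operator from
$\cW\otimes\cS$ onto $L^2(X)$. It turns each $T_m^k$ into multiplication by a real
or unimodular function, on its maximal domain. The remaining claims are the
functional calculus of such multiplication operators.
\end{proof}

The formulas of \cite[Subsection 6.3]{LS} now reduce to pointwise identities between
wavelet transforms.

\begin{proposition}
\label{prop:pull}
Let $1\le m\le M$.
\begin{enumerate}
\item
Suppose that $\bA_m(h_m)$ is the identity for all $h_m$, as is the case if $m=M$ or
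$N_m$ is compact. For every character $\xi$ of $N_m$, the restriction of
$\xi(\bQ_m)$ to the windows extends to a unitary operator on $\cW$, and
\begin{equation}
\xi(\bT_m)=\xi(\bQ_m)\otimes\xi(\bQ_m)\qquad\text{on all of }\cW\otimes\cS.
\label{eq:pull1}
\end{equation}
\item
Suppose that $N_m$ is a power of $\RR$ or $\ZZ$, and let $A_m^{kj}(h_m)$ be the
entries of the matrix $\bA_m(h_m)$. Let $f,s\in\bigcap_j\cD(Q_m^j)$, where $f$ and
all the $Q_m^jf$ are windows. If the terms on the right of (\ref{eq:pull2}) are
defined, then $f\otimes s\in\cD(T_m^k)$ and
\begin{equation}
T_m^k(f\otimes s)=f\otimes Q_m^ks
-\sum_jA_m^{kj}(\bT_{m+1},\ldots,\bT_M)\big((Q_m^jf)\otimes s\big).
\label{eq:pull2}
\end{equation}
\end{enumerate}
\end{proposition}

A proof is given in Appendix \ref{app:pull}. For compact $N_m$ the coordinates are
characters, so (\ref{eq:pull1}) gives $T_m^k=Q_m^k\otimes Q_m^k$. For noncompact
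$N_m$, it is the exponentiated form of $T_m^k=I\otimes Q_m^k-Q_m^k\otimes I$.

\begin{remark}
The hypothesis in \cite{LS} is that the restriction of $T_m^k$ to finite sums of
simple tensors has a self-adjoint closure given by the pull-back formula. When it
holds, that closure equals $T_m^k$, because $T_m^k$ is a self-adjoint extension of
it. We neither use nor assert this hypothesis.
\end{remark}

\appendix

\section{Proofs}
\label{app}

\subsection{Proof of Proposition \ref{prop:orth}}
\label{app:orth}

We follow the Schur lemma argument of \cite{GMP}. Boundedness of $V_f$ is read off
from the projection onto its graph, a device of von Neumann and Stone \cite{Stone}.

\begin{proof}
Let $f\in\cS$, and suppose that $V_f[s_0]\in L^2(G)$ for some $s_0\ne0$. The graph
\[
\Gamma=\big\{(s,V_f[s])\ \big|\ V_f[s]\in L^2(G)\big\}\subset\cS\oplus L^2(G)
\]
is closed, because $s_n\to s$ implies $V_f[s_n]\to V_f[s]$ pointwise. It is
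invariant under $\pi\oplus\lambda$, because $V_f[\pi(h)s]=\lambda(h)V_f[s]$. So the
orthogonal projection $P$ onto $\Gamma$ commutes with $\pi\oplus\lambda$. Write
$P(s,0)=(P_1s,P_2s)$. By Schur's lemma, $P_1=cI$. Moreover,
$c\norm{s_0}^2=\norm{P(s_0,0)}^2>0$, since $(s_0,0)$ is not orthogonal to
$(s_0,V_f[s_0])\in\Gamma$. As $(cs,P_2s)\in\Gamma$ for all $s$, we conclude that
$V_f=c^{-1}P_2$ is a bounded operator from $\cS$ to $L^2(G)$.

Fix a unit vector $u\in\cS$. By the above, $f$ is a window if and only if
$V_f[u]\in L^2(G)$, and then $V_f$ is bounded. For windows $f_1,f_2$, the operator
$V_{f_2}^*V_{f_1}$ commutes with $\pi$, so it is a scalar. Evaluating the scalar at
$u$ gives
\begin{equation}
\ip{V_{f_1}[s_1]}{V_{f_2}[s_2]}=\ip{s_1}{s_2}\ip{V_{f_1}[u]}{V_{f_2}[u]}.
\label{eq:schur}
\end{equation}

Define the linear operator $Cf=\overline{V_f[u]}$ on the space of windows. It is
closed, again by pointwise convergence. Its domain is nonzero, and is invariant
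under $\pi$, since $V_{\pi(h)f}[u](g)=V_f[u](gh)$ and right translations preserve
$L^2(G)$. By irreducibility the domain is dense. If $Cf=0$, then $u$ is orthogonal
to $\pi(G)f$, so $f=0$, again by irreducibility. Hence $K=|C|$ is injective,
positive and self-adjoint, its domain is the space of windows, and
\[
\ip{Kf_2}{Kf_1}=\ip{Cf_2}{Cf_1}=\ip{V_{f_1}[u]}{V_{f_2}[u]}.
\]
Together with (\ref{eq:schur}), this is (\ref{eq:orth}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:pull}}
\label{app:pull}

The two pointwise identities below are essentially those of \cite[Appendix B]{LS}.

\begin{proof}
For part 1, put $E=\xi(\bQ_m)$, a unitary operator on $\cS$. By (\ref{eq:ccr}),
$E\pi(g)=\xi(g_m)\pi(g)E$. Hence
\[
V_{Ef}[Es](g)=\ip{Es}{\overline{\xi(g_m)}E\pi(g)f}=\xi(g_m)V_f[s](g).
\]
Taking $s=f$ shows that $E$ maps windows to windows, and taking $L^2$ norms shows
that it preserves the norm of $\cW$. The same holds for
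$E^{-1}=\overline{\xi}(\bQ_m)$, so $E$ extends to a unitary operator on $\cW$. By
(\ref{eq:calculus}), the displayed identity says that the bounded operators
$\xi(\bT_m)$ and $E\otimes E$ agree on a total set, which proves (\ref{eq:pull1}).

For part 2, relation (\ref{eq:ccr}) gives $\pi(g)f\in\cD(Q_m^k)$ and
\[
Q_m^k\pi(g)f=g_m^k\,\pi(g)f+\sum_jA_m^{kj}(h_m)\,\pi(g)Q_m^jf.
\]
Take the inner product of $s$ with both sides. Since $Q_m^k$ is self-adjoint and all
the coefficients are real,
\[
g_m^k\,V_f[s](g)=V_f[Q_m^ks](g)-\sum_jA_m^{kj}(h_m)\,V_{Q_m^jf}[s](g).
\]
By (\ref{eq:calculus}), the right-hand side is the image under $V$ of the right-hand
side of (\ref{eq:pull2}). In particular it lies in $L^2(G)$, so
$f\otimes s\in\cD(T_m^k)$. Applying $V^*$ gives (\ref{eq:pull2}).
\end{proof}

\end{document}
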